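\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb{CP}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Twisted orbifold lines and the 2-Toda hierarchy]
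{Calabi--Yau twists of orbifold projective lines and the 2-Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orbifold Gromov--Witten invariants, quantum Riemann--Roch theorem,
vertex operators, Hirota quadratic equations, rational reductions}

\begin{abstract}
Let $\CC_{k,m}$ be the projective line with orbifold points of orders $k$ and
$m$. By results of Milanov--Tseng and Johnson, its equivariant total descendent
potential solves the Hirota Quadratic Equations (HQE) of the 2-Toda hierarchy.
We twist the theory by two line bundles whose total space is Calabi--Yau. We
prove that the twisted potential solves the same HQE, after a deformation of the
Milanov--Tseng change of variables, if and only if the total space has no sector
of age two. In that case it is the only solution that satisfies the string
equation. Without the twist, this proves for all $k$ and $m$ the conjecture of
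Milanov and Tseng that the Equivariant Bi-graded Toda Hierarchy determines the
invariants of $\CC_{k,m}$. For $\cO(-0)\oplus\cO(-\infty)$ we obtain, in all
genera, the rational reduction of 2-Toda predicted by Brini, Carlet, Romano and
Rossi.
\end{abstract}
\maketitle

\section{Introduction}

Fix arbitrary positive integers $k,m$, and let $\X=\CC_{k,m}$ be the projective
line with isotropy groups $\Z_k$ at $0$ and $\Z_m$ at $\infty$. A
one-dimensional torus acts on $\X$ with tangent weights $\nu/k$ at $0$ and
$-\nu/m$ at $\infty$. Over $K=\C(\nu)$ the equivariant orbifold cohomology is
an orthogonal sum $H=H_0\oplus H_\infty$. A basis of $H_0$ is formed by the
class $\one_{0/k}$, which restricts to $1$ at $0$ and to $0$ at $\infty$, and
by the units $\one_{j/k}$ of the twisted sectors of age $j/k$,
$1\le j\le k-1$. The non-zero pairings are
$(\one_{0/k},\one_{0/k})=1/\nu$ and $(\one_{j/k},\one_{(k-j)/k})=1/k$.
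A bar will denote the counterpart at $\infty$ of an object attached to $0$. It
is obtained by replacing $k$ with $m$ and $\nu$ with $-\nu$. The unit of $H$ is
$\one=\one_{0/k}+\one_{0/m}$.

A \emph{Calabi--Yau pair} is a pair of equivariant line bundles $E_1,E_2$ on
$\X$ with $E_1\otimes E_2\cong\omega_\X$. Let $h$ be a formal parameter, and let
$c_h=\sum h^ic_i$ be the equivariant Chern polynomial. For
$\bt=\sum t_nz^n\in H[z]$ put
\[
F(\bt)=\sum_{g,d\ge0,\ n\ge1}\frac{\eps^{2g}Q^d}{n!}
\int_{[\ol{\mathcal M}_{g,n}(\X,d)]^{vir}}
\frac{\prod_{i=1}^n\sum_l\mathrm{ev}_i^*(t_l)\psi_i^l}
{c_h(R\pi_*f^*E_1)\,c_{-h}(R\pi_*f^*E_2)} .
\]
Here $\pi$ and $f$ are the universal curve and the universal map, and $d$ is
the degree on coarse spaces. The \emph{total descendent potential} is
$\D=\exp(\eps^{-2}F)$. At $h=0$ it is the potential $\D^0$ of $\X$. In general,
up to rescaling $\eps$, $Q$ and the twisted sectors, it is the expansion in $h$
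of the potential of the threefold $E_1\oplus E_2$, with a second torus acting
on the fibers with weights $1/h$ and $-1/h$. It satisfies the string equation
\begin{equation}\label{string}
\pd_\one F=\tfrac12(t_0,t_0)_h+\pd_{[\bt/z]_+}F ,
\end{equation}
where $(\ ,\ )_h$ is the twisted pairing (see Section \ref{qrr}) and $[\ ]_+$
removes the negative powers of $z$.

We call the pair \emph{admissible} if, at each of the points $0$ and $\infty$,
the isotropy group acts trivially on one of the two fibers. Equivalently, the
threefold has no sector of age $2$. Examples are $(\omega_\X,\cO)$ and
$(\cO(-0),\cO(-\infty))$, where $0$ and $\infty$ denote the orbifold points,
and all pairs with $k,m\le2$. For an admissible pair choose $E_i$ with trivial
isotropy action at $0$. Let $b$ be its weight at $0$, and put
\[
s=(-1)^ih,\qquad \sigma=1-sb .
\]
Define $\rho_a\in H_0[z][[h]]$, $a\ge0$, by
\begin{gather}
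\rho_0=\sigma\one_{0/k},\qquad
\rho_j=\frac{k\sigma\,\one_{j/k}}{k\sigma-s(\nu+jz)}\quad(1\le j\le k-1),
\notag\\
\bigl(k\sigma-s(\nu+(a+k)z)\bigr)\,\rho_{a+k}=(\nu+az)\,\rho_a .\label{rec}
\end{gather}
Put $e_a=a\rho_a$ for $a\ge1$, and $\gamma=\rho_0+\ol\rho_0$. A superscript $0$
will indicate the value at $h=0$, which does not depend on the pair. Thus
$\gamma^0=\one$. The vectors $e_a^0,\ol e_a^{\,0}$ form a basis of $H[z]$, and
they define the change of variables of Milanov and Tseng \cite{MT}. Let
\begin{equation}\label{tau}
\tau(x,y,\ol y)=\D\Bigl(x\gamma+\sum_{a\ge1}y_ae_a+\sum_{a\ge1}\ol y_a\ol e_a\Bigr),
\qquad \tau_n=\tau(x+n\eps,y,\ol y).
\end{equation}
Since $(\one,\one)=0$, equation \eqref{string} gives $F(x\one)\equiv0$ modulo
$h$. Hence $\tau_n$ is a well defined element of the ring
$\cA=K[[Q,x,\eps]][\eps^{-1},Q^{-1}][[y,\ol y,h]]$.

Introduce the vertex operators
\[
\Gamma^\pm=\exp\Bigl(\pm\sum_{a\ge1}\la^ay_a/\eps\Bigr)
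\exp\Bigl(\mp\sum_{a\ge1}\frac{\la^{-a}}{a}\,\eps\pd_{y_a}\Bigr),
\]
and let $\ol\Gamma^\pm$ be the same operators in the variables $\ol y$. The HQE
of the 2-Toda hierarchy state that, for all integers $l$ and $n$,
\begin{equation}\label{HQE}
\res\frac{d\la}{\la}\Bigl(\la^{l-n}\,\Gamma^+\tau_l\otimes\Gamma^-\tau_{n+1}
-(Q/\la)^{l-n}\,\ol\Gamma^-\tau_{l+1}\otimes\ol\Gamma^+\tau_n\Bigr)=0 .
\end{equation}
The two factors depend on the same $x$ and on separate copies of $y,\ol y$.
Throughout, $\res$ is the coefficient of $d\la/\la$. Our main result is the
following.

\begin{theorem}\label{t1}
Let $(E_1,E_2)$ be a Calabi--Yau pair on $\CC_{k,m}$.

{\rm(a)} If the pair is admissible, then $\tau$ satisfies \eqref{HQE}.

{\rm(b)} If it is not, then \eqref{tau} violates \eqref{HQE} for every choice of
vectors $\gamma,e_a,\ol e_a\in H[z][[h]]$ that reduce to
$\one,e_a^0,\ol e_a^{\,0}$ at $h=0$. The failure occurs already in genus $0$ and
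degree $0$.
\end{theorem}

The case $h=0$ of (a) is known, and it is the input of our proof. It is due to
Okounkov and Pandharipande \cite{OP} for $k=m=1$ (see also \cite{Ge}), to
Milanov and Tseng \cite{MT} for co-prime $k,m$, and to Johnson \cite{J} in
general. Milanov and Tseng named the resulting reduction of 2-Toda the
Equivariant Bi-graded Toda Hierarchy, and conjectured that it determines the
invariants of $\CC_{k,m}$. Some side condition is needed, because \eqref{HQE}
is invariant under translations of the times. The string equation is enough.

\begin{theorem}\label{t2}
For an admissible pair, $F$ is the only formal series in $\bt$, with
coefficients in $K[[Q,\eps,h]]$ and no constant term, that satisfies
\eqref{string} and for which \eqref{tau} satisfies \eqref{HQE}. The same holds
at $h=0$. In particular, the conjecture of Milanov and Tseng is true for all
$k$ and $m$.
\end{theorem}

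Let $L$ and $\ol L$ be the Lax operators of $\tau$, and let
$\Lambda=e^{\eps\pd_x}$. They satisfy a constraint that deforms the one in
\cite{MT}; see Appendix \ref{app}. For one pair this constraint is rational.

\begin{theorem}\label{t3}
Let $(E_1,E_2)=(\cO(-0),\cO(-\infty))$. There are difference operators
$A=h\Lambda^k+\sum_{i=0}^{k-1}A_i\Lambda^i$ and
$B=1+\sum_{j=1}^mB_j\Lambda^{-j}$ such that
\[
(1+hL^k)\,L^{-h\nu}=AB^{-1}\Lambda^{-h\nu}=(1-h\ol L^{m})^{-1}(\ol L/Q)^{h\nu}.
\]
\end{theorem}

Up to changes of the two spectral parameters, this is the generalized rational
reduction of bidegree $(k,m)$ of Brini, Carlet, Romano and Rossi \cite{BCRR}.
They conjectured that the descendent potential of this threefold is a
tau-function of the reduction, and verified it in genus at most $1$. Theorems
\ref{t1} and \ref{t3} give all genera, for the orbifold and in the expansion in
$h$. We do not treat its crepant resolution, which is also considered in
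\cite{BCRR}.

Several earlier results are close to ours. For the resolved conifold the
conjecture goes back to Brini \cite{B}. Alim and Saha \cite{AS} proved it for
primary insertions, and Xiong, Yu and Zhou \cite{XYZ} related the descendent
potential for the anti-diagonal action to that of $\CC$. Takasaki \cite{Ta}
found factorized Lax operators for open string amplitudes of generalized
conifolds. Topological recursion is KP integrable exactly on rational spectral
curves \cite{ABDKS}. Together with the remodeling theorem \cite{FLZ}, this
suggests the dichotomy in Theorem \ref{t1}, although we use neither result.

To prove (a) we show that the quantum Riemann--Roch operator acts on the times
as a Virasoro symmetry. For Hodge integrals and the KP hierarchy this idea is
due to Kazarian \cite{Ka} and Alexandrov \cite{A}, who also proved a converse in
rank one. The proof of (b) uses the L\"owner equations of Gibbons and Tsarev
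\cite{GT}. In the proof of Theorem \ref{t2} the string equation supplies the
initial data, as it does in Witten's conjecture.

\section{Proof of Theorem \ref{t2}}

Existence is Theorem \ref{t1}(a), so we only have to prove uniqueness. We use
the wave operators $\cP,\ol\cP$ and the formulas of Appendix \ref{app}.

\begin{lemma}\label{uniq}
Let $h=0$, and let the ground ring be $K$ or $K[\delta]/(\delta^2)$. At most one
series $F$ without constant term satisfies \eqref{string} and \eqref{HQE}.
\end{lemma}

\begin{proof}
By \eqref{lax}, the operator $\cL=(L^k)_++(\ol L^m)_--\nu\eps\pd_x$ satisfies
\begin{equation}\label{conj0}
\cL=\cP(\Lambda^k-\nu\eps\pd_x)\cP^{-1}
=\ol\cP(Q^m\Lambda^{-m}-\nu\eps\pd_x)\ol\cP^{-1}.
\end{equation}

We first compute $\cL$ at $y=\ol y=0$. There $\tau=1$, so the leading
coefficient $\ol w_0$ of $\ol\cP$ is $1$. For $a\le k$ the vector $e_a$ does not
depend on $z$. Differentiating \eqref{string} along it gives
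$\pd_x\pd_{y_a}F=x(e_a,\one)=x\delta_{a,k}$. By \eqref{sato}, the coefficient of
$\Lambda^0$ in $L^a$ is
\[
\eps\pd_{y_a}\log\ol w_0=\eps^{-1}(\Lambda-1)\pd_{y_a}F=(x+\eps/2)\,\delta_{a,k}.
\]
Write $L=\Lambda+\sum_{i\ge0}l_i\Lambda^{-i}$. The same coefficient equals
$(1+\Lambda+\dots+\Lambda^{a-1})l_{a-1}$ plus terms that vanish when
$l_0=\dots=l_{a-2}=0$. The operator in brackets is $a+O(\eps)$, so it is
invertible. Hence $l_0=\dots=l_{k-2}=0$ and $(L^k)_+=\Lambda^k+x+\eps/2$. The
same argument gives $\ol L=Q\Lambda^{-1}+O(\Lambda^{m-1})$. Therefore
\begin{equation}\label{init}
\cL|_{y=\ol y=0}=\Lambda^k+x+\eps/2+Q^m\Lambda^{-m}-\nu\eps\pd_x .
\end{equation}

Let $F'$ be a second solution. Suppose that $\cL'=\cL$ modulo terms of degree
$\ge r$ in $(y,\ol y)$, and compute modulo such terms. By \eqref{conj0}, the
operators $C=\cP^{-1}\cP'=\sum_{i\ge0}C_i\Lambda^{-i}$ and
$\ol C=\ol\cP^{-1}\ol\cP'=\sum_{i\ge0}\ol C_i\Lambda^i$ satisfy
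\[
(\Lambda^k-1)C_{i+k}=\nu\eps\pd_xC_i,\qquad
Q^m(\Lambda^{-m}-1)\ol C_{i+m}=\nu\eps\pd_x\ol C_i\qquad(i\in\Z).
\]
For $n\ne0$ the operator $\Lambda^n-1$ is $\pd_x$ times an invertible operator.
By induction on $i$, neither $C$ nor $\ol C$ depends on $x$. So $L'=L$ and
$\ol L'=\ol L$ to this order. The Lax equations \eqref{flows} then give
$\cL'=\cL$ modulo terms of degree $\ge r+1$. The case $r=1$ holds by
\eqref{init}, so $L'=L$ and $\ol L'=\ol L$ exactly.

Now \eqref{sato} shows that $C$ and $\ol C$ do not depend on $y,\ol y$ either.
By \eqref{wave}, the operators
\[
\exp\Bigl(-\eps\sum\frac{\la^{-a}}a\pd_{y_a}\Bigr)-1
\quad\text{and}\quad
\exp\Bigl(\eps\pd_x+\eps\sum\frac{\la^{-a}}a\pd_{\ol y_a}\Bigr)-1
\]
send $G=F'-F$ to constants. Comparing powers of $\la$, we find successively
that all first derivatives of $G$ are constant. So $G$ is linear in $\bt$. By
\eqref{string}, the linear function $G([\bt/z]_+)$ equals the constant
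$G(\one)$, hence it vanishes. The map $\bt\mapsto[\bt/z]_+$ is onto, so $G=0$.
\end{proof}

Suppose now that two solutions of the twisted problem differ by
$h^rG+O(h^{r+1})$, where $G\neq0$ does not depend on $h$. The lemma gives
$r\ge1$. Subtract the equations \eqref{string} and \eqref{HQE} for the two
solutions, and take the coefficient of $h^r$. The result says that
$F^0+\delta G$ solves the problem with $h=0$ over $K[\delta]/(\delta^2)$. So
does $F^0$, and the lemma gives $G=0$. This contradiction proves the theorem.
\qed

\section{Twisted Gromov--Witten theory of $\CC_{k,m}$}

\subsection{The untwisted potential}
We use the following known result.

\begin{theorem}[\cite{MT,J}]\label{known}
For all $k$ and $m$, the function $\tau^0$ satisfies \eqref{HQE}.
\end{theorem}

Our normalization is that of \cite[Theorems 1.1, 1.2 and Appendix B]{MT}. Those
theorems concern Givental's formula, which equals $\D^0$ up to a scalar by Zong
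\cite{Z}. They assume that $k$ and $m$ are co-prime, but this is used only to
compute the $J$-function and its first derivatives
\cite[Proposition 3.2, Corollary 3.4]{MT}. These formulas are the terms of order
at most $1$, in the extended variables, of the $I$-function of the stacky fan
$\{k,-m\}$ extended by $\{1,\dots,k-1,-1,\dots,1-m\}$. To this order the mirror
map is trivial. So the formulas hold for all $k,m$ by the mirror theorem
\cite{CCIT}. Johnson's proof \cite{J} is by a different method.

\subsection{The symplectic loop space formalism}\label{qrr}
Put $G_1(x)=-\log(1+hx)$ and $G_2(x)=-\log(1-hx)$, and let $G_i^{(-1)}$ be the
primitive of $G_i$ that vanishes at $0$. Consider a basis vector of $H$. Let
$b_i$ be the weight of $E_i$ at its fixed point, and let $f_i\in[0,1)$ be the
age of $E_i$ on its sector. The twisted pairing $(\ ,\ )_h$ differs from
$(\ ,\ )$ by the factor $\prod_{f_i=0}e^{G_i(b_i)}$. Let $\Delta$ be the
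diagonal operator that multiplies this vector by
\begin{equation}\label{Delta}
\exp\Bigl(\sum_{i=1,2}\ \sum_{n\ge0}\frac{B_n(f_i)}{n!}\,
G_i^{(n-1)}(b_i)\,z^{n-1}\Bigr),
\end{equation}
where $B_n$ are the Bernoulli polynomials.

The space $\cH=H((z^{-1}))[[h]]$ has the symplectic form
$\Omega(f,g)=\mathrm{Res}_{z=0}(f(-z),g(z))_h\,dz$, and it splits into the parts
$\cH_+$ and $\cH_-$ with non-negative and negative powers of $z$. A vector
$f=f_++f_-$ acts on formal functions of $\bt$ by
\[
\widehat f=\eps\,\pd_{f_+}+\eps^{-1}\Omega(\bt-z\one,f_-).
\]
We write $\Omega^0$ and $\widehat f^{\,0}$ for the same objects defined with the
untwisted pairing.

We need the orbifold quantum Riemann--Roch theorem of Tseng
\cite[Theorem 1]{T}, which extends \cite{CG}. We use it equivariantly, as in
\cite{Z}, and we do not rescale by the square root of the twisting class. It
says that $\Delta$ carries $\Omega^0$ to $\Omega$, and that $\D$ is a scalar
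multiple of $\widehat\Delta\D^0$. Here $\widehat\Delta$ is the exponential of a
quantized quadratic Hamiltonian, followed by a linear change of $\bt-z\one$, and
\begin{equation}\label{intertw}
\widehat\Delta\,\widehat f^{\,0}\,\widehat\Delta^{-1}=\widehat{\Delta f}.
\end{equation}

\subsection{The operator $\Delta$ for an admissible pair}
Until the end of Section \ref{proofa} the pair is admissible. We work at $0$;
the formulas at $\infty$ are the same. Define $\rho_a\in\cH$ for $a<0$ by
\eqref{rec}. Then $\rho_a\in\cH_-$, and $\rho_a\to0$ in the $(z^{-1},h)$-adic
topology as $a\to-\infty$. Put $\theta_a=(a+\nu/z)/k$.

\begin{lemma}\label{Pi}
There is a series $\Pi(\theta)\in K[\theta,z^{\pm1}][[h]]$ such that
$\Pi(0)=1$,
\[
\Pi(\theta+1)=\bigl(\sigma-s(\theta+1)z\bigr)\Pi(\theta),
\quad\text{and}\quad
\rho_a=\Pi(\theta_a)^{-1}\Delta\rho_a^0\quad(a\in\Z).
\]
\end{lemma}

\begin{proof}
Let $G(x)=-\log(1+sx)$ and $\cS(x)=\sum_nB_n(0)G^{(n-1)}(x)z^{n-1}/n!$. Then
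\[
\cS(x+fz)=\sum_nB_n(f)G^{(n-1)}(x)\frac{z^{n-1}}{n!},\qquad
\cS(x+z)-\cS(x)=G(x).
\]
So $\Pi(\theta)=\exp\bigl(\cS(-b-\theta z)-\cS(-b)\bigr)$ has the first two
properties.

Consider the sector $j/k$ with $1\le j\le k$, where $j=k$ stands for
$\one_{0/k}$. The chosen bundle has weight $b$ and age $0$, and it is twisted by
$G(-x)$. As $B_n(1)=(-1)^nB_n(0)$, it contributes $-\cS(z-b)$ to the exponent in
\eqref{Delta}. By the Calabi--Yau condition the other bundle has weight
$-b-\nu/k$ and age $1-j/k$. It is twisted by $G(x)$, so it contributes
$\cS(z-b-\theta_jz)$. Hence $\Delta$ acts on this sector by
$\sigma\Pi(\theta_j-1)$. This proves the last formula for $0\le a\le k-1$. Both
of its sides satisfy \eqref{rec}, so it holds for all $a$.
\end{proof}

\section{Vertex operators and the mirror model of a fixed point}

\subsection{One-forms as vectors of the loop space}
Let $V=K((\la^{-1}))[[h]]$, and put
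\[
U=\frac\sigma s\log(1+s\la^k)=\sum_{a\ge1}U_a\la^a,\qquad W=U-\nu\log\la .
\]
Define a continuous linear map $\Theta\colon V\,d\la\to\cH$ by
$\Theta(\la^a\,d\la/\la)=\rho_a$, and extend it linearly over $z^{\pm1}$. Thus
$e_a=\Theta(d\la^a)$. The recursion \eqref{rec} is the relation
\begin{equation}\label{deRham}
\Theta(z\,df-f\,dW)=0
\end{equation}
for $f=\la^a(1+s\la^k)$. These functions span $V$ topologically, so
\eqref{deRham} holds for all $f\in V$. For $f=1$ it gives
$\nu\rho_0=\Theta(dU)$. Together with the barred identity, this yields
\begin{equation}\label{gamma}
\nu\gamma=\sum_aU_ae_a-\sum_a\ol U_a\ol e_a .
\end{equation}

\begin{lemma}\label{beta}
For every form $\eta$ we have
$\Theta(\eta)=\Delta\,\Theta^0\bigl(e^{(W^0-W)/z}\eta\bigr)$.
\end{lemma}

\begin{proof}
Put $u=\la^k$. Then $g=e^{(W^0-W)/z}=e^{u/z}(1+su)^{-\sigma/(sz)}$ lies in
$K[u,z^{-1}][[h]]$. Define a linear functional by
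$\langle u^n\rangle_\theta=z^n\theta(\theta+1)\cdots(\theta+n-1)$. By
\eqref{rec} at $h=0$,
\[
\Theta^0(g\la^a\,d\la/\la)=\langle g\rangle_{\theta_a}\,\rho_a^0 .
\]
By Lemma \ref{Pi}, it suffices to prove that
$I(\theta)=\langle g\rangle_\theta$ equals $1/\Pi(\theta)$.

On monomials one checks that
$\langle uf\rangle_\theta=z\theta\langle f\rangle_{\theta+1}$ and
$\langle uf'\rangle_\theta=\langle(u/z-\theta)f\rangle_\theta$. Take
$f=(1+su)g$, for which $f'=f/z+(s-\sigma/z)g$. We get
\[
(\sigma-sz)\,\theta I(\theta+1)
=\theta\bigl(I(\theta)+sz\theta I(\theta+1)\bigr),
\]
that is, $I(\theta)=(\sigma-s(\theta+1)z)I(\theta+1)$. So $I\,\Pi$ is periodic
in $\theta$. It is polynomial in $\theta$ at each order in $h$, and it equals
$1$ at $\theta=0$. Hence $I\,\Pi=1$.
\end{proof}

\subsection{Changing the coordinate $\la$}
Modulo $h$ we have $W'=k\la^{k-1}-\nu/\la$, so $W'$ is invertible in $V$. Put
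\[
v=\pd_hU/W'\in V .
\]
The flow of $v\pd_\la$ is the change of coordinate that turns $W^0$ into $W$.
We call $f\in V$ \emph{flat} if $\pd_hf=vf'$. Every element of $K((\la^{-1}))$
is the value at $h=0$ of a unique flat series. So every element of $V$ is an
$h$-adically convergent combination of flat ones.

\begin{proposition}\label{flat}
{\rm(i)} If $f$ is flat, then $\Theta(df)=\Delta\Theta^0(df^0)$.

{\rm(ii)} For all $f,g\in V$ we have $\Omega(\Theta(df),\Theta(dg))=\res g\,df$.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{beta} and \eqref{deRham},
\[
\pd_h\bigl(\Delta^{-1}\Theta(df)\bigr)
=\Delta^{-1}\Theta\bigl(d(vf')-z^{-1}vf'\,dW\bigr)=0 .
\]

(ii) We may assume that $f$ and $g$ are flat. The left side is then independent
of $h$, by (i) and because $\Delta$ is symplectic. So is the right side, because
a Lie derivative has no residue. Thus we may put $h=0$.

Both $\cH_+$ and $\cH_-$ are isotropic, so it remains to pair $\rho_a^0$ with
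$\rho_{-a'}^0$ for $a,a'>0$. The result is $0$ unless $a\equiv a'\pmod k$. In
that case \eqref{rec} shows that $(\rho_a^0(-z),\rho^0_{-a'}(z))$ is a
polynomial if $a>a'$, is $O(z^{-2})$ if $a<a'$, and is $1/(\nu-az)$ if $a=a'$.
Hence $\Omega^0(a\rho^0_a,-a'\rho^0_{-a'})=a\delta_{a,a'}$, as required.
\end{proof}

\subsection{Heisenberg and Virasoro operators}
For $a>0$ put $\sJ_a=\eps\pd_{y_a}$ and $\sJ_{-a}=ay_a/\eps$. Let $\sJ_0=c$ be a
scalar. For $f=\sum f_a\la^a$ and $v=\sum v_j\la^{j+1}$ in $V$, put
\[
\sJ(f)=\sum_{a\ne0}f_a\sJ_a,\qquad
\sL^c(v)=\frac12\sum_{j,a}v_j:\!\sJ_a\sJ_{j-a}\!:\,,
\]
with derivatives ordered to the right. Thus
$\sL^c(v)=\sL^0(v)+c\,\sJ(v/\la)+c^2v_0/2$. The standard relations of the
boson--fermion correspondence read
\begin{gather}
[\sJ(f),\sJ(g)]=\res g\,df,\qquad[\sL^0(v),\sJ(f)]=-\sJ(vf'),\label{comm}\\
[\sJ(f),\Gamma^\pm]=\pm(f(\la)-f_0)\Gamma^\pm,\label{JG}\\
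\sL^{c\pm1}(v)\Gamma^\pm-\Gamma^\pm\sL^c(v)
=\bigl(v\pd_\la+\tfrac12v'\pm cv/\la\bigr)\Gamma^\pm .\label{LG}
\end{gather}

Write $-z\one_{0/k}=\Theta(dg)$ with $g\in\la K[\la][[h]]$, and use the
coordinates $\bt=\sum y_ae_a+\sum\ol y_a\ol e_a$. Proposition \ref{flat}(ii)
then gives
\begin{equation}\label{heis}
\widehat{\Theta(df)}=\sJ(f)+\eps^{-1}\res f\,dg .
\end{equation}

\section{From the untwisted to the twisted potential}\label{proofa}

In this section we prove Theorem \ref{t1}(a). The derivative $\pd_h$ is taken
at fixed $x,y,\ol y$. Put $g_1=\pd_hg-vg'$, with $g$ as in \eqref{heis}.

\begin{proposition}\label{evol}
Let $c=x/\eps$. There are scalars $\alpha,\alpha'$, independent of $x,y,\ol y$,
such that
\[
\pd_h\tau=\Bigl(-\sL^c(v)-\ol\sL^c(\ol v)
+\eps^{-1}\sJ(g_1)+\eps^{-1}\ol\sJ(\ol g_1)+\alpha c+\alpha'\Bigr)\tau .
\]
\end{proposition}

\begin{proof}
First let $x=0$. View $\widehat\Delta$ as a family of operators on series in
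$y,\ol y$, using the basis $e_a^0,\ol e_a^{\,0}$ in the source and
$e_a,\ol e_a$ in the target. Then
$\cN=(\pd_h\widehat\Delta)\widehat\Delta^{-1}$ is a differential operator of
order at most $2$, and $(\pd_h-\cN)\tau$ is a scalar multiple of $\tau$. By
\eqref{intertw} and Proposition \ref{flat}(i), the operator
$\pd_h-\cN=\widehat\Delta\,\pd_h\widehat\Delta^{-1}$ commutes with \eqref{heis}
for every flat $f$.

Put
$\cN'=-\sL^0(v)-\ol\sL^0(\ol v)+\eps^{-1}\sJ(g_1)+\eps^{-1}\ol\sJ(\ol g_1)$.
By \eqref{comm}, the commutator of $\pd_h-\cN'$ with \eqref{heis}, for flat $f$,
is
\[
\sJ(vf')-\sJ(vf')
+\eps^{-1}\res\bigl(vf'\,dg+f\,d(\pd_hg)-f\,dg_1\bigr)=0 .
\]
The same holds for the barred operators. So $\cN-\cN'$ commutes with all
$\sJ_a$ and $\ol\sJ_a$, and it is a scalar. This proves the claim at $x=0$.

By \eqref{gamma}, $\tau=e^{X+\ol X}\,(\tau|_{x=0})$, where $X=c\,\sJ(U)/\nu$.
The definition of $v$ gives $vU'=\pd_hU+\nu v/\la$. Since $U$ and $\pd_hU$
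contain only positive powers of $\la$, it follows that
\[
\res vU'\,dU=\nu\res vU'\,d\la/\la=\nu^2v_0 .
\]
Therefore
\[
e^X\sL^0(v)e^{-X}
=\sL^0(v)+\frac c\nu\sJ(vU')+\frac{c^2}{2\nu^2}\res vU'\,dU
=\sL^c(v)+\pd_hX .
\]
The term $\pd_hX$ cancels against the derivative of $e^X$. Conjugation by $e^X$
changes $\sJ(g_1)$ by a scalar multiple of $c$. The barred terms are treated in
the same way.
\end{proof}

Let $\mathcal B$ be the left side of \eqref{HQE}. We differentiate it in $h$,
apply Proposition \ref{evol} to each factor, and move the operators to the left
of the vertex operators. Note that $\tau_n$ satisfies the proposition with $c$
replaced by $c+n$.

The scalars contribute $(\alpha(2c+l+n+1)+2\alpha')\mathcal B$. By \eqref{JG},
the commutators produced by $\sJ(g_1)$ in the two factors cancel each other, and
likewise for $\ol\sJ(\ol g_1)$. By \eqref{LG}, the commutators produced by the
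Virasoro operators in the two terms of \eqref{HQE} are, up to constant factors,
\begin{gather*}
\res d\bigl(v\la^{l-n-1}\,\Gamma^+\tau_l\otimes\Gamma^-\tau_{n+1}\bigr),\\
\res d\bigl(\ol v\la^{n-l-1}\,\ol\Gamma^-\tau_{l+1}\otimes\ol\Gamma^+\tau_n\bigr).
\end{gather*}
Both vanish. In both terms the Virasoro operators emerge on the left as
\[
-\bigl(\sL^{c+l+1}(v)+\ol\sL^{c+l}(\ol v)\bigr)\otimes1
-1\otimes\bigl(\sL^{c+n}(v)+\ol\sL^{c+n+1}(\ol v)\bigr).
\]
Hence $\pd_h\mathcal B$ is the image of $\mathcal B$ under a linear operator
that is a power series in $h$. By Theorem \ref{known}, $\mathcal B$ vanishes at
$h=0$. So it vanishes to all orders. \qed

\section{From the KP hierarchy to the isotropy condition}

We now prove Theorem \ref{t1}(b). Suppose that $\Z_k$ acts non-trivially on both
fibers at $0$. The product of the two characters is the cotangent character, so
$k\ge3$. Assume that \eqref{HQE} holds for some vectors as in (b). We will show
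that the degree zero theory at $0$ has a rational mirror curve, and that this
contradicts its $R$-matrix.

\subsection{The L\"owner equations}
In \eqref{HQE} take $l=n+1$ and equal values of $\ol y$ in the two factors. The
second term drops out, so $\tau$ is a KP tau-function of $y$. Let $\Phi$ be the
Hessian of $F|_{\eps=0}$, and put
\[
e(\la)=\sum_{a\ge1}e_a\la^{-a}/a,\qquad P(\la)=\la-\Phi(e_1,e(\la)).
\]
The dispersionless Hirota equation \cite{TT} is
\begin{equation}\label{dKP}
\exp\Phi(e(\la),e(\la'))=\frac{P(\la)-P(\la')}{\la-\la'} .
\end{equation}

Set $Q=0$ and restrict to $\bt\in H_0$. By localization only the fixed point
$0$ contributes. We obtain a formal Frobenius manifold over $\ol K[[h]]$, where
$\ol K$ is the algebraic closure of $K$. At the origin and modulo $h$, its
algebra is generated by $\phi=\one_{1/k}$, with $\phi^k=(\nu/k)\one_{0/k}$. So
it is semisimple.

Let $u_i$, $i\in\Z_k$, be canonical coordinates that vanish at the origin. Put
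$\pd_i=\pd/\pd u_i$ and $\pd=\sum\pd_i$. Let $\eta_i$ be the normalized
idempotents and $\beta_{ij}$ the rotation coefficients. For $a\in H[z]$ put
$\psi_i(a)=\pd_a\pd_{\eta_i}\pd_\one F|_{\eps=0}$. The topological recursion
relations give (see \cite{D})
\begin{equation}\label{DE}
\pd_i\Phi(a,a')=\psi_i(a)\psi_i(a'),\quad
\pd_j\psi_i(a)=\beta_{ij}\psi_j(a)\ \ (i\ne j),\quad \pd\beta_{ij}=0 .
\end{equation}

Let $\zeta=e^{2\pi\sqrt{-1}/k}$. The map $\one_{j/k}\mapsto\zeta^{-j}\one_{j/k}$
is an automorphism of the Frobenius manifold. We number and normalize the
$\eta_i$ so that it sends $\eta_i$ to $\eta_{i+1}$. At the origin we then have
$\eta_i=\sum_j\zeta^{-ij}n_j\one_{j/k}$, with units $n_j$.

Put $r_i=\psi_i(e_1)$. Applying $\pd_i$ to \eqref{dKP} gives
\[
P(\la)-P(\la')=r_i/\psi_i(e(\la))-r_i/\psi_i(e(\la')).
\]
So there are functions $p_i(u)$ such that
\[
\psi_i(e(\la))=\chi_i(P(\la)),\qquad \chi_i(p)=\frac{r_i}{p-p_i}.
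\]
At $h=z=0$ we have $e_a=a\phi^a$. Hence, modulo $(h,u)$, the $p_i$ are the
eigenvalues $\zeta^ip_0$ of $\phi$, and $r_i=\zeta^ir_0\ne0$.

Next, $\pd_jP=Y_j(P)$, where $Y_j=-r_j^2/(p-p_j)$. Since $P(\la)$ is a formal
coordinate, rational identities in $P(\la)$ hold identically in $p$. So the
vector fields $\nabla_j=\pd_j+Y_j\pd_p$ commute, and
$\nabla_j\chi_i=\beta_{ij}\chi_j$ for $i\ne j$. Comparing poles, we get
\begin{equation}\label{GTeq}
\beta_{ij}=\frac{r_ir_j}{(p_i-p_j)^2},\qquad
\pd_jp_i=Y_j(p_i),\qquad \pd_jr_i=Y_j'(p_i)r_i .
\end{equation}
Thus $\nabla_j$ preserves the tangent vector $r_i\pd_p$ at $p_i$ for $i\ne j$.

\subsection{The mirror curve}
The $\beta_{ij}$ are M\"obius invariants of the configuration of $k$ tangent
vectors $(p_i,r_i)$. Conversely, two such configurations that agree modulo the
maximal ideal and have the same $\beta_{ij}$ differ by a unique M\"obius
transformation. Indeed, once $p_1,p_2,p_3$ are matched, the $\beta_{ij}$
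determine the squares of the units $r_1,r_2,r_3$ and $(p_i-p_1)/(p_i-p_2)$. They
therefore determine these units, and then all $p_i$ and $r_i$.

Since $\pd\beta_{ij}=0$, the infinitesimal form of this statement gives a unique
polynomial $\xi(p)$ of degree at most $2$ such that $\pd p_i=\xi(p_i)$ and
$\pd r_i=\xi'(p_i)r_i$ for all $i$. Put $\nabla=\pd+\xi\pd_p$. Then
\[
[\nabla,\nabla_j]=(\pd Y_j+\xi Y_j'-Y_j\xi'-\pd_j\xi)\,\pd_p .
\]
The pole at $p_j$ cancels, so the coefficient is a polynomial of degree at most
$2$. Both fields preserve the tangent vectors with $i\ne j$, so this polynomial
has $k-1\ge2$ double zeros. Hence it vanishes, and the vector field
\[
Y\pd_p=\sum\nabla_j-\nabla
\]
commutes with every $\nabla_j$.

Define a formal function $W$ near $p_0$ by $dW=-dp/Y$ and $W(p_0)=u_0$. It has a
non-degenerate critical point at $p_0$. The function $\nabla_jW$ is annihilated
by $Y\pd_p$, so it does not depend on $p$. Its value at $p_0$ is
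$\delta_{j,0}-(Y_j/Y)(p_0)=0$. Thus $\nabla_jW=0$ and $\nabla W=1$. A direct
computation gives $\nabla\chi_i=-r_i\xi''/2$, which does not depend on $p$.

Let $I_i=\int e^{W/z}d\chi_i$ be the formal Gaussian integral at $p_0$. It is
defined on Laurent series and annihilates exact forms. So we may differentiate
it along $\nabla_j$ and $\nabla$, and we get
\[
\pd_jI_i=\beta_{ij}I_j\quad(i\ne j),\qquad z\,\pd I_i=I_i .
\]
These are the quantum differential equations for $I=\sum I_i\eta_i$. A solution
that is $e^{u_0/z}$ times a Laurent series in $z$ is unique up to a scalar series
independent of $u$ \cite{G}. So $I$ is such a multiple of the $0$-th column of
Givental's solution $\Psi Re^{\mathrm{diag}(u)/z}$.

We compute $I$ at $u=0$. The field $\nabla_j$ is the only lift of $\pd_j$ that
preserves the tangent vectors with $i\ne j$ and whose only singularity on
$\CC$ is a simple pole at $p_j$ with residue $-r_j^2$. The field $\nabla$ is the
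only regular lift of $\pd$ that preserves all the tangent vectors. Hence
$Y\pd_p$, like the forms $d\chi_i$, is attached to the family of configurations
in a M\"obius invariant way.

The cyclic automorphism preserves the $\beta_{ij}$. So at $u=0$ there is a
M\"obius transformation that sends $(p_i,r_i)$ to $(p_{i+1},r_{i+1})$ and
preserves $Y\pd_p$. It has order $k$ and reduces to $p\mapsto\zeta p$ modulo
$h$. After a change of coordinate it equals this rotation, with $p_i=\zeta^i$
and $r_i=\zeta^ir_0$. Invariance then forces
\[
Y=\frac{p(\mu_1+\mu_2p^k)}{k(1-p^k)},\qquad
dW=\frac{(q-1)\,dq}{q(\mu_1+\mu_2q)},\qquad q=p^k,
\]
where $\mu_1,\mu_2\in\ol K[[h]]$ and $\mu_1+\mu_2\ne0$.

For $1\le j\le k$ we have $\sum_i\zeta^{-ij}\chi_i=kr_0\,p^{k-j}/(p^k-1)$.
Integrating by parts, we find that the component of $I$ along $\one_{j/k}$ is a
non-zero constant times
\[
z^{-1}\int e^{W/z}\frac{q^{-f}\,dq}{\mu_1+\mu_2q},\qquad f=j/k .
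\]
For $\mu_1,\mu_2>0$ and $z<0$, this series is the Laplace expansion of the
integral over $(0,\infty)$. That is a Beta integral. Its dependence on $f$ is
through the factor
\[
(\mu_2/\mu_1)^f\,\Gamma\Bigl(1-f-\frac1{\mu_1z}\Bigr)
\Gamma\Bigl(f-\frac1{\mu_2z}\Bigr).
\]
Put $b_n(f)=B_n(f)-B_n(0)$. By Stirling's formula, the ratio of the components
of $I$ along $\one_{j/k}$ and $\one_{0/k}$ is a constant times
\begin{equation}\label{ratio}
\exp\sum_{n\ge2}\frac{(-z)^{n-1}}{n(n-1)}
\bigl(\mu_1^{n-1}b_n(f)+\mu_2^{n-1}b_n(1-f)\bigr).
\end{equation}
The coefficients on both sides are rational in $\mu_1,\mu_2$ and regular for
$\mu_1+\mu_2\ne0$. So the formula holds for our $\mu_1,\mu_2$ as well.

\subsection{Comparison with the $R$-matrix}
Let $a_0=\nu/k$, $a_1$, $a_2$ be the full weights of the tangent line and of the
two fibers at $0$. Thus $a_1^{-1}=h+O(h^2)$ and $a_2^{-1}=-h+O(h^2)$. Let
$f_0=f,f_1,f_2$ be the corresponding ages on the sector $j/k$. By the quantum
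Riemann--Roch theorem, $R$ acts at the origin on $\one_{j/k}$ by
\[
\exp\sum_{n\ge2}\frac{(-z)^{n-1}}{n(n-1)}\sum_{l=0}^2a_l^{1-n}B_n(f_l);
\]
see \cite{T} and \cite[Section 6]{Z}. Comparing with \eqref{ratio}, we obtain
\begin{equation}\label{En}
\mu_1^{n-1}b_n(f)+\mu_2^{n-1}b_n(1-f)=\sum_{l=0}^2a_l^{1-n}b_n(f_l)
\qquad(n\ge2).
\end{equation}

On the sectors $j=1$ and $j=k-1$ all three ages are non-zero. The total ages of
these two sectors are integers with sum $3$. Choose the one with
$f+f_1+f_2=1$, and note that $f\ne1/2$. We have
\[
b_2(f)=f(f-1),\qquad b_3(f)=f(f-1)(f-\tfrac12),\qquad b_4(f)=f^2(f-1)^2 .
\]
Put $\kappa=(f_1-f_2)/(f_1+f_2)$. For $n=2$ and $n=4$, equation \eqref{En} gives
\[
\mu_1+\mu_2=a_0^{-1}+\kappa h+O(h^2),\qquad
\mu_1^3+\mu_2^3=a_0^{-3}+O(h^3).
\]
So $\mu_1\mu_2\equiv0$ modulo $h$. For $n=3$ we get
$\mu_1^2-\mu_2^2\equiv a_0^{-2}$ modulo $h$, so it is $\mu_2$ that vanishes
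modulo $h$. Hence $\mu_1=a_0^{-1}+O(h^3)$ and $\mu_2=\kappa h+O(h^2)$. The
coefficient of $h^2$ in \eqref{En} for $n=3$ now reads
\[
0=b_3(f_1)+b_3(f_2)+\kappa^2b_3(f)=\tfrac14f(1-f^2)(1-\kappa^2).
\]
This is impossible, because $0<f<1$ and $|\kappa|<1$. \qed

\appendix
\section{The reductions of the 2-Toda hierarchy}\label{app}

\subsection{Background on the 2-Toda hierarchy}
We use the results of Ueno and Takasaki \cite{UT}, in the normalization of
\cite[Appendix B]{MT}. A solution $\tau$ of \eqref{HQE} defines wave operators
$\cP=\sum_{i\ge0}w_i\Lambda^{-i}$ and $\ol\cP=\sum_{i\ge0}\ol w_i(\Lambda/Q)^i$
by
\begin{equation}\label{wave}
\begin{split}
\sum w_i\la^{-i}&=\tau^{-1}\exp\Bigl(-\eps\sum\frac{\la^{-a}}a\pd_{y_a}\Bigr)\tau,\\
\sum\ol w_i\la^{-i}&=\tau^{-1}\exp\Bigl(\eps\pd_x
+\eps\sum\frac{\la^{-a}}a\pd_{\ol y_a}\Bigr)\tau .
\end{split}
\end{equation}
The Lax operators are $L=\cP\Lambda\cP^{-1}$ and
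$\ol L=\ol\cP\,Q\Lambda^{-1}\ol\cP^{-1}$. The subscripts $+$ and $-$ select the
non-negative and the negative powers of $\Lambda$. The wave operators satisfy
the Sato equations
\begin{equation}\label{sato}
\begin{aligned}
\eps\pd_{y_a}\cP&=-(L^a)_-\cP,&\qquad\eps\pd_{y_a}\ol\cP&=(L^a)_+\ol\cP,\\
\eps\pd_{\ol y_a}\cP&=-(\ol L^a)_-\cP,&\eps\pd_{\ol y_a}\ol\cP&=(\ol L^a)_+\ol\cP .
\end{aligned}
\end{equation}

\subsection{The reduction attached to an admissible pair}
By \eqref{gamma}, every function of the form \eqref{tau} is annihilated by
$\nu\pd_x-\sum U_a\pd_{y_a}+\sum\ol U_a\pd_{\ol y_a}$. The same is then true of
its wave operators. So \eqref{sato} gives
\begin{align*}
\nu\eps(\pd_x\cP)\cP^{-1}&=-U(L)_-+\ol U(\ol L)_-,\\
\nu\eps(\pd_x\ol\cP)\ol\cP^{-1}&=U(L)_+-\ol U(\ol L)_+ .
\end{align*}
Equivalently, the operator $\cL=U(L)_++\ol U(\ol L)_--\nu\eps\pd_x$ satisfies
\begin{equation}\label{lax}
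\cL=\cP\bigl(U(\Lambda)-\nu\eps\pd_x\bigr)\cP^{-1}
=\ol\cP\bigl(\ol U(Q\Lambda^{-1})-\nu\eps\pd_x\bigr)\ol\cP^{-1}.
\end{equation}
It evolves according to
\begin{equation}\label{flows}
\eps\pd_{y_a}\cL=[(L^a)_+,\cL],\qquad
\eps\pd_{\ol y_a}\cL=-[(\ol L^a)_-,\cL].
\end{equation}
At $h=0$ we have $U=\la^k$ and $\ol U=\la^m$, and this is the hierarchy of
\cite{MT}.

\subsection{Proof of Theorem \ref{t3}}
For this pair $\sigma=\ol\sigma=1$, $s=h$ and $\ol s=-h$. So $e^{hU}=1+h\la^k$
and $e^{h\ol U}=(1-h\la^m)^{-1}$. The non-integral powers in the theorem are
defined by $\Lambda^{-h\nu}=e^{-h\nu\eps\pd_x}$ and
\[
L^{-h\nu}=\cP\Lambda^{-h\nu}\cP^{-1},\qquad
(\ol L/Q)^{h\nu}=\ol\cP\Lambda^{-h\nu}\ol\cP^{-1}.
\]
Exponentiating \eqref{lax}, we get
\begin{equation}\label{expL}
e^{h\cL}=(1+hL^k)L^{-h\nu}=(1-h\ol L^m)^{-1}(\ol L/Q)^{h\nu}.
\end{equation}

At each order in $h$, the operator $M=e^{h\cL}\Lambda^{h\nu}$ is a Laurent
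polynomial in $\Lambda$, and $M\equiv1$ modulo $h$. Solving order by order, we
find a unique factorization $M=AB^{-1}$ in which $A$ contains only non-negative
powers of $\Lambda$ and $B-1$ only negative ones. By \eqref{expL}, the highest
term of $M$ is $h\Lambda^k$, and $M^{-1}$ contains no power below
$\Lambda^{-m}$. So $A=MB$ has highest term $h\Lambda^k$, and $B=M^{-1}A$
contains no power below $\Lambda^{-m}$. \qed

\medskip
The Lax operators of \cite{BCRR} are the roots of order $k-h\nu$ of
$AB^{-1}\Lambda^{-h\nu}$ and of order $m-h\nu$ of its inverse, up to constant
factors. By \eqref{expL} they are series in $L^{-1}$ and $\ol L^{-1}$ of the form
$L+\dots$ and $\ol L+\dots$, with constant coefficients in $K((h))$. So their
flows are triangular combinations of the flows \eqref{flows}.

\end{document}
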